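# The incredible shrinking fact. On the entailment problem for conjunctive queries over linear existential rules with transitivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that conjunctive query entailment is decidable over linear existential rules with transitivity, answering a question left open by Baget, Bienvenu, Mugnier and Rocher in 2015. The problem is complete for the hyper-Ackermannian class $\mathbf F_{\omega^\omega}$, already for a fixed query with two atoms. Its data complexity is NL.

## 1. Preliminaries. Part 1.

### 1.1 Structures and queries.

Signatures are finite and relational, with arbitrary positive arities. A *structure* $\mathcal D$ is a set of facts. The constants occurring in it are its *vertices*, and they form the set $\mathrm{Dom}(\mathcal D)$. We write $\mathcal G\to\mathcal D$ if there is a homomorphism from $\mathcal G$ to $\mathcal D$. Conjunctive queries (CQs) are Boolean and constant-free. We identify a CQ $q$ with its set of atoms, so $\mathcal D\models q$ means $q\to\mathcal D$.

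A *link* is a fact, considered up to renaming of vertices, in which two distinct vertices are designated as the *entry* and the *exit*. For a link $\ell$, an *$\ell$-step* from $a$ to $b$ in $\mathcal D$ is a homomorphism from $\ell$ to $\mathcal D$ sending the entry to $a$ and the exit to $b$. Concatenating steps gives a *$w$-walk*, where $w$ is a word of links.

A *regular query* is a finite disjunction of existentially closed conjunctions. Each conjunct is an atom or a condition "there is a $w$-walk from $x$ to $y$ with $w\in L$", for a regular language $L$. These are unions of conjunctive two-way regular path queries, adapted to arbitrary arities.

### 1.2 Linear rules, transitivity, and entailment.

A *linear rule* is a constant-free sentence
$$\forall\bar x\;\big(B(\bar x)\rightarrow\exists\bar y\;H(\bar x,\bar y)\big),$$
where $B$ is one atom and $H$ is a conjunction of atoms. Variables may repeat. If $H$ is one atom and no variable repeats inside an atom, the rule is an *inclusion dependency*. The positive axioms of DL-Lite$_{core}$ are inclusion dependencies.

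A *transitivity rule* has the form $R(x,y)\wedge R(y,z)\rightarrow R(x,z)$. By a *theory* we mean a finite set of linear rules and transitivity rules. Transitive relations may occur anywhere in the linear rules and in the query.

We write $\mathcal T,\mathcal D\models q$ if $q$ holds in every model of $\mathcal T$, finite or infinite, that contains $\mathcal D$.

### 1.3 The class $\mathbf F_{\omega^\omega}$.

Let $F_{\omega^\omega}$ be the function at level $\omega^\omega$ of the fast-growing hierarchy, in which Ackermann's function has level $\omega$. The class $\mathbf F_{\omega^\omega}$ consists of the problems decidable in time $F_{\omega^\omega}(e(n))$ for some multiply recursive function $e$ [Sch16]. Its complete problems are decidable but not primitive recursive.

## 2. Our contribution

**Theorem 1.** *The following problem is decidable, and $\mathbf F_{\omega^\omega}$-complete:*

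*Given a theory $\mathcal T$, a finite structure $\mathcal D$ and a CQ $q$, does $\mathcal T,\mathcal D\models q$ hold?*

*The lower bound holds even if the linear rules are inclusion dependencies of arity at most three, $\mathcal D=\{A(a,b),B(b,a)\}$, and $q=\exists x,y\;A(x,y)\wedge C(y,x)$.*

The upper bound extends to unions of CQs, since a union is entailed exactly when one of its disjuncts is. It also covers disjointness axioms, whose violations can be added as disjuncts, and constants in queries, which can be named by fresh unary predicates.

**Theorem 2.** *For every theory $\mathcal T$ and CQ $q$ there is a regular query that holds in a finite structure $\mathcal D$ exactly when $\mathcal T,\mathcal D\models q$. Hence entailment is NL-complete in data complexity. However, no algorithm computes such a regular query from $\mathcal T$ and $q$.*

Our starting point is the theorem of Marcinkowski and Ostropolski-Nalewaja [MO26] that entailment of CQs with safe negation is undecidable over DL-Lite$_{core}$. Among the building blocks of their proof are the *triangles*
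$$\exists x,y,z\;\;R(x,y)\wedge S(y,z)\wedge\neg U(x,z).$$
The *shape* of a triangle says which of $R,S,U$ coincide. When all three do, the triangle says that $R$ is not transitive. Theorem 1 supplies the positive case of the following classification, whose proof is in Appendix A.

**Theorem 3.** *Fix a shape. Entailment, over linear rules, of disjunctions of a CQ and finitely many triangles of this shape is decidable if the shape is $R=S=U$. It is undecidable for each of the other four shapes.*

**Earlier work.** Without transitivity, entailment over inclusion dependencies is PSpace-complete [JK84]. For guarded rules with transitivity it is undecidable [GPT13], and decidability is recovered if transitive relations are never used as guards [ABBV18]. Linear rules can also be combined with path queries [BBM+26], but there the transitive closure does not trigger rules.

The closest work is by Baget, Bienvenu, Mugnier and Rocher [BBMR15]. Using query rewriting, they proved decidability of our problem for atomic queries, and for all CQs under a syntactic restriction on the rules. They left the general case open, and we know of no later solution.

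**Borrowed tools.** Pruning a search by Higman's lemma is the standard method for well-structured transition systems [FS01]. The folds of Section 6 are those of Stallings [Sta83]. The lower bound rests on [CS08]. The idea that a contraction rule behaves like unreliable storage appears, for counters, in Urquhart's work on relevance logic [Urq99].

## 3. Preliminaries. Part 2.

Until the end of Section 6 we fix a theory $\mathcal T$ and a CQ $q$ with atoms $\alpha_1,\dots,\alpha_k$, where $k\ge1$.

We assume that every linear rule has one atom in its head. To achieve this, replace $B(\bar x)\rightarrow\exists\bar y\,H$ by $B(\bar x)\rightarrow\exists\bar y\,P(\bar x,\bar y)$, with $P$ fresh, and by rules deriving each atom of $H$ from $P(\bar x,\bar y)$. Let $r\ge2$ bound the resulting arities.

### 3.1 The chase.

The structure $\mathrm{Ch}(\mathcal D)$ is obtained from $\mathcal D$ by one parallel round of rule applications. For each rule and each homomorphism from its body to $\mathcal D$ we add the corresponding head, using fresh vertices for the existential variables. Thus **each fresh vertex occurs in exactly one fact of** $\mathrm{Ch}(\mathcal D)$.

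Let $\mathrm{depth}(\mathcal D)$ be the least $n$ with $q\to\mathrm{Ch}^n(\mathcal D)$, or $\infty$ if there is none. We use two standard properties of the chase:

- $\mathcal T,\mathcal D\models q$ if and only if $\mathrm{depth}(\mathcal D)<\infty$;
- $\mathcal G\to\mathcal D$ implies $\mathrm{Ch}(\mathcal G)\to\mathrm{Ch}(\mathcal D)$.

### 3.2 Shrinking facts.

**Definition 4.** A *coloured structure* is a finite structure $\mathcal G$ with $k$ nonempty subsets $A_1,\dots,A_k\subseteq\mathcal G$, called *colours*. Colours may overlap and need not cover $\mathcal G$.

Let $\mathcal D$ be a structure and let $h$ map $\mathrm{Dom}(\mathcal G)$ to constants. We say that $h$ *keeps* a fact $\alpha$ if $h(\alpha)\in\mathcal D$. It *shrinks* $\alpha$ if it sends all vertices of $\alpha$ to one point. We call $h$ a *collapse* of $\mathcal G$ to $\mathcal D$ if:

- it keeps or shrinks each fact of $\mathcal G$, and
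- it keeps at least one fact of each colour.

Finally, $\mathcal G$ is *$n$-good* if $\mathrm{depth}(\mathcal D)\le n$ for every finite $\mathcal D$ to which $\mathcal G$ collapses. ◊

Every homomorphism is a collapse. In particular, an $n$-good structure itself has depth at most $n$.

The point of the definition is that both kinds of rules tolerate shrinking. If one premise of a transitivity rule shrinks, the other premise becomes its conclusion. If the premise of a linear rule shrinks, its conclusion can shrink to the same point.

### 3.3 Subwords.

We write $u\sqsubseteq w$ if $u$ can be obtained from $w$ by deleting letters. A sequence of words $w_0,w_1,\dots$ is *bad* if there are no $i<j$ with $w_i\sqsubseteq w_j$.

**Fact 5** ([Hig52], [SS11]; see also [Sch16]). *Every bad sequence over a finite alphabet is finite. Moreover, there is a primitive recursive function $e$ with the following property. If the alphabet has at most $N$ letters and $|w_j|\le N^{j+1}$ for all $j$, then the bad sequence has length at most $F_{\omega^\omega}(e(N))$.*

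## 4. High level proof of the upper bound

The algorithm works with certain coloured structures, called *skeletons*. Each skeleton is given by a nonempty word, its *code*, over a finite alphabet $\Lambda$. Here we state what we need from skeletons and derive the upper bound of Theorem 1. Section 5 defines them, and Section 6 checks the requirements.

### 4.1 What skeletons must do.

**Specification 6.** There is a number $K$ such that:

**(eff)** $K$ and $\Lambda$ are computable from $\mathcal T$ and $q$ in elementary time. Codes can be recognized and decoded in elementary time. A skeleton with a code of length $l$ has at most $Kl$ facts.

**(mon)** If $\mathrm{code}(\mathcal S')\sqsubseteq\mathrm{code}(\mathcal S)$ and $\mathcal S$ is $n$-good, then $\mathcal S'$ is $n$-good.

**(sup)** If $\mathcal D$ is finite and $\mathrm{depth}(\mathcal D)\le n$, then there is an $n$-good skeleton $\mathcal S$ with $\mathcal S\to\mathcal D$ and $|\mathrm{code}(\mathcal S)|\le K\cdot|\mathrm{Dom}(\mathcal D)|$. ◊

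The alphabet does not depend on $\mathcal D$ or on $n$. We do not require any way of testing goodness.

### 4.2 The algorithm.

**Definition 7.** Let $\mathcal S_0,\dots,\mathcal S_m$ be skeletons. Put $\mathcal D_0=\mathcal D$ and $\mathcal D_{j+1}=\mathrm{Ch}(\mathcal S_j)$. The sequence is an *attempt* for $\mathcal D$ if:

1. $\mathcal S_j\to\mathcal D_j$ and $|\mathrm{code}(\mathcal S_j)|\le K\cdot|\mathrm{Dom}(\mathcal D_j)|$ for each $j\le m$;
2. the codes of $\mathcal S_0,\dots,\mathcal S_m$ form a bad sequence.

The attempt is *successful* if $q\to\mathcal S_m$. ◊

**Lemma 8.** *$\mathcal T,\mathcal D\models q$ if and only if there is a successful attempt for $\mathcal D$.*

*Proof.* ($\Leftarrow$) Induction gives $\mathcal S_j\to\mathrm{Ch}^j(\mathcal D)$. Hence $q\to\mathrm{Ch}^m(\mathcal D)$.

($\Rightarrow$) Suppose that $\mathcal D_j$ has been constructed and has finite depth $n_j$. Choose an $n_j$-good skeleton $\mathcal S_j$ for it by (sup). Then $\mathrm{depth}(\mathcal S_j)\le n_j$. If $n_j=0$, we have $q\to\mathcal S_j$ and we stop. Otherwise $\mathcal D_{j+1}=\mathrm{Ch}(\mathcal S_j)$ has depth $n_{j+1}<n_j$. So the construction ends.

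Suppose that $i<j$ and $\mathrm{code}(\mathcal S_i)\sqsubseteq\mathrm{code}(\mathcal S_j)$. By (mon), $\mathcal S_i$ is $n_j$-good. Since $\mathcal S_i\to\mathcal D_i$, this gives $n_i\le n_j$, a contradiction. So the sequence of codes is bad. ∎

Attempts, ordered by extension, form a computable and finitely branching tree. By Fact 5 it has no infinite branch, so it is finite. The algorithm searches this tree for a successful attempt.

To bound its running time, note that a linear rule applies to a fact in at most one way. Therefore
$$|\mathrm{Dom}(\mathcal D_{j+1})|\le r(1+|\mathcal T|)K\cdot|\mathrm{code}(\mathcal S_j)|.$$
It follows that $|\mathrm{code}(\mathcal S_j)|\le N^{j+1}$ for some $N\ge|\Lambda|$ that is elementary in the size of the input. By Fact 5 the tree has height at most $F_{\omega^\omega}(e(N))$. The search takes time elementary in this height and in the input size, so the problem is in $\mathbf F_{\omega^\omega}$.

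## 5. Definitions

Put $c=k(r+1)$ and $K=14rc$.

**Definition 9.** A *kernel* consists of:

- a set $V\subseteq\{1,\dots,K\}$ of vertices;
- at most $K$ facts over $V$, among them *marked* facts $m_1,\dots,m_k$, not necessarily distinct;
- a list $(u_1,v_1),\dots,(u_p,v_p)$ of pairs of vertices from $V$, with $p\le K$. ◊

**Definition 10.** A *skeleton* is given by a kernel $\kappa$ and words of links $w_1,\dots,w_p$, one for each listed pair.

Its facts are those of the kernel together with, for each $j$, a chain of fresh copies of the links of $w_j$. The exit of each link is glued to the entry of the next. The first entry is glued to $u_j$ and the last exit to $v_j$. If $w_j$ is empty, $u_j$ is glued to $v_j$. The colours are $A_i=\{m_i\}$.

The *code* of the skeleton is the single letter $\kappa$, followed by $w_1\cdots w_p$, with each letter of $w_j$ tagged by $j$. ◊

So $\Lambda$ consists of all kernels and all tagged links, and (eff) is immediate. The next observation also follows directly from the definitions.

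**Observation 11.**

*(a) $\mathrm{code}(\mathcal S')\sqsubseteq\mathrm{code}(\mathcal S)$ if and only if the two skeletons have the same kernel and $w'_j\sqsubseteq w_j$ for all $j$.*

*(b) $\mathcal S\to\mathcal D$ if and only if some map $f:V\to\mathrm{Dom}(\mathcal D)$ keeps all kernel facts and admits, for each $j$, a $w_j$-walk from $f(u_j)$ to $f(v_j)$.*

## 6. Specification 6

### 6.1 Shorter chains are no worse: (mon).

By Observation 11(a), it suffices to treat the case where $\mathcal S'$ is obtained from $\mathcal S$ by deleting one link. Let $g$ send all vertices of that link to the point at which its two ends are glued together in $\mathcal S'$. Let it send every other vertex to its counterpart.

Then $g$ shrinks the deleted link and maps every other fact, including each marked one, to its counterpart. So if $h$ is a collapse of $\mathcal S'$ to $\mathcal D$, then $h\circ g$ is a collapse of $\mathcal S$ to $\mathcal D$. (If the gluing point occurs in no fact of $\mathcal S'$, extend $h$ to it arbitrarily.) This proves (mon).

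### 6.2 Thin structures.

To prove (sup) we will follow a match of $q$ backwards through the chase. The structures met on the way may be very large. We will keep the number of their independent cycles bounded.

The *incidence graph* $I(\mathcal G)$ is the simple bipartite graph that joins each fact of $\mathcal G$ to its vertices. The *cycle space* of a graph consists of the edge sets in which every node has even degree. It is a vector space over the two-element field, of dimension
$$\text{edges}-\text{nodes}+\text{components}.$$
An element of the cycle space of $I(\mathcal G)$ *lives in* $A\subseteq\mathcal G$ if each of its edges is incident to a fact of $A$.

**Definition 12.** A coloured structure $\mathcal G$ is *thin* if the cycle space of $I(\mathcal G)$ is spanned by elements $z_1,\dots,z_{kr},y_1,\dots,y_k$, some possibly zero, such that $y_i$ lives in $A_i$ for each $i$. ◊

In particular, its cycle space has dimension at most $c$. The elements $y_i$ are there to pay for facts $R(a,a)$ derived by transitivity, which turn into cycles when we go backwards.

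A *fold* of a bipartite graph identifies two nodes that have a common neighbour, and merges parallel edges. Sending each edge to its image defines a linear map on edge sets.

**Observation 13.** *A fold maps the old cycle space onto the new one.*

*Proof.* The image of an edge set with even degrees has even degrees. Conversely, let $u,u'$ be the identified nodes and let $v$ be their common neighbour. Take an element of the new cycle space and choose one preimage for each of its edges. In the resulting set either all degrees are even, or exactly $u$ and $u'$ have odd degree. In the second case add, modulo 2, the edges $vu$ and $vu'$. Their images cancel. ∎

**Lemma 14.** *Suppose that some thin $m$-good structure maps homomorphically to $\mathcal E$. Then there are a thin $m$-good $\mathcal G$ and a homomorphism $h:\mathcal G\to\mathcal E$ such that:*

*(t1) $h$ is injective on the vertices of each fact;*

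*(t2) distinct facts that share a vertex have distinct images;*

*(t3) every fact with only one vertex is the only member of some colour.*

*Proof.* The given homomorphism induces a map of incidence graphs. As long as some node has two neighbours with the same image in $I(\mathcal E)$, fold them.

When this process ends, each fact node has exactly one neighbour above each vertex of its image. We can therefore read the node as a copy of that image. Distinct nodes give distinct facts, since otherwise another fold would be possible. We obtain a structure satisfying (t1) and (t2), which is a homomorphic image of the original one.

Take the images of the old colours as the new colours. The new structure is thin by Observation 13. It is $m$-good, because each of its collapses, composed with the quotient map, is a collapse of the old structure.

It remains to ensure (t3). If a colour contains a fact with at least two vertices, remove all one-vertex facts from that colour. Otherwise retain just one of its members. Then delete from the structure all one-vertex facts that belong to no colour.

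One-vertex facts are leaves of the incidence graph, so thinness is unaffected. Every map shrinks such facts. Hence a collapse of the resulting structure, extended arbitrarily to any vertices that disappeared, is a collapse of the previous one. So $m$-goodness is preserved as well. ∎

### 6.3 One round backwards.

**Lemma 15.** *If some thin $m$-good structure maps homomorphically to $\mathrm{Ch}(\mathcal E)$, then some thin $(m+1)$-good structure maps homomorphically to $\mathcal E$.*

*Proof.* Take $h:\mathcal G\to\mathrm{Ch}(\mathcal E)$ as in Lemma 14. We construct $\mathcal G'$, with a homomorphism to $\mathcal E$, by replacing each $\alpha\in\mathcal G$ with one or two *parents*. The parents inherit all colours of $\alpha$. We use the first applicable case.

**Case 1: $h(\alpha)\in\mathcal E$.** The parent is $\alpha$ itself.

**Case 2: $\alpha=R(x,y)$, and $h(\alpha)$ was derived by transitivity** from facts $R(h(x),d)$ and $R(d,h(y))$ of $\mathcal E$. The parents are $R(x,z)$ and $R(z,y)$, where $z$ is a fresh vertex, mapped to $d$.

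**Case 3: $h(\alpha)$ was derived from $\beta\in\mathcal E$ by a linear rule.** Call a vertex of $\alpha$ *old* if its image lies in $\mathrm{Dom}(\mathcal E)$, and *young* otherwise. By (t1), the old vertices correspond injectively to vertices of $\beta$. The parent is a copy $\beta'$ of $\beta$ that uses these old vertices in the corresponding places and fresh vertices elsewhere.

In Case 3, condition (t1) also shows that the rule, applied to $\beta'$, produces $\alpha$ up to the names of the young vertices. Moreover, **a young vertex occurs in no other fact of $\mathcal G$**. This follows from (t2), because its image occurs in only one fact of $\mathrm{Ch}(\mathcal E)$.

*The structure $\mathcal G'$ is thin.* For the moment, regard parents of different facts as different nodes of the incidence graph.

Case 1 changes nothing, and Case 3 only removes and adds leaves. Case 2 with $x\ne y$ subdivides a path. None of these operations changes the cycle space, and an element living in $A_i$ continues to do so.

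Case 2 with $x=y$ replaces a leaf by a new cycle attached at $x$. By (t3), in this case $A_i=\{\alpha\}$ for some $i$. Then $y_i=0$, as no nonzero element of the cycle space lives in a single fact. The new cycle lives in the new colour $A_i$, so we take it as the new $y_i$. Different facts $\alpha$ use different indices $i$.

Finally, merging nodes that represent the same fact is a fold, which preserves thinness.

*The structure $\mathcal G'$ is $(m+1)$-good.* Let $g$ be a collapse of $\mathcal G'$ to a finite $\mathcal D'$. We construct a collapse of $\mathcal G$ to $\mathrm{Ch}(\mathcal D')$. All vertices of $\mathcal G$ except the young ones occur in $\mathcal G'$, and on them we use $g$. We claim that the young vertices can be mapped so that:

$(\ast)$ if $g$ keeps some parent of $\alpha$, then $\alpha$ is kept; otherwise $\alpha$ is shrunk.

In Case 1 this is clear.

In Case 2, if both parents are kept, transitivity puts $R(g(x),g(y))$ into $\mathrm{Ch}(\mathcal D')$. If exactly one is kept, the other is shrunk, and the image of the kept parent is already $R(g(x),g(y))$. If neither is kept, then $g(x)=g(z)=g(y)$.

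In Case 3, if $\beta'$ is kept, the rule applies to $g(\beta')\in\mathcal D'$. Send the young vertices of $\alpha$ to the vertices created by that application. Otherwise $g$ sends all of $\beta'$, and hence all old vertices of $\alpha$, to one point. Send the young vertices to that point too. These choices never conflict, since each young vertex belongs to only one fact.

This proves $(\ast)$. Since $g$ keeps a fact of every colour, we have obtained a collapse of $\mathcal G$ to $\mathrm{Ch}(\mathcal D')$. Thus $\mathrm{depth}(\mathrm{Ch}(\mathcal D'))\le m$, and so $\mathrm{depth}(\mathcal D')\le m+1$. ∎

### 6.4 From thin structures to skeletons: (sup).

Let $\mathrm{depth}(\mathcal D)\le n$. Colour $q$ by $A_i=\{\alpha_i\}$. Its collapses are homomorphisms, so it is $0$-good. It is thin, because $I(q)$ has at most $kr$ edges. It also maps to $\mathrm{Ch}^n(\mathcal D)$. Applying Lemma 15 $n$ times, we obtain an $n$-good $\mathcal G\to\mathcal D$ whose cycle space has dimension at most $c$.

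**Pruning.** Choose one fact $m_i$ from each colour, call it marked, and replace $A_i$ by $\{m_i\}$. This can only reduce the set of collapses. Then repeatedly delete:

- any connected component without a marked fact;
- any unmarked fact that shares at most one vertex with the remaining facts.

A collapse of the smaller structure extends to the larger one by shrinking what was deleted. So $\mathcal G$ remains $n$-good. It still maps to $\mathcal D$, and the dimension of its cycle space has not grown.

**Finding the kernel.** Let $J$ be $I(\mathcal G)$ without the vertices that occur in only one fact. After the pruning, only marked facts can have degree below 2 in $J$. Call a node of $J$ *special* if it is a marked fact or has degree at least 3. We have
$$\sum_{v\in J}(\deg v-2)=2(\text{edges}-\text{nodes})\le2c.$$
The negative terms sum to at least $-2k$. Hence the positive terms sum to at most $2c+2k\le4c$. It follows that there are at most $5c$ special nodes, with total degree at most $14c$.

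Let the kernel consist of the special facts, all their vertices, and the special vertices. Every component of $J$ contains a special node. So the other nodes of $J$ lie on at most $14c$ paths whose ends are special and whose inner nodes have degree 2.

Each non-special fact on such a path has exactly two vertices shared with other facts, and can be read as a link. The non-special facts of one path form a chain between two kernel vertices. This presents $\mathcal G$ as a skeleton, within the bounds of Definition 9.

**Shortening the chains.** By Observation 11(b), each word $w_j$ labels a walk in $\mathcal D$. Remove closed subwalks until this walk has fewer than $|\mathrm{Dom}(\mathcal D)|$ steps. The new label is a subword of $w_j$. The resulting skeleton still maps to $\mathcal D$, and it is $n$-good by (mon). Its code has length at most $K\cdot|\mathrm{Dom}(\mathcal D)|$.

This proves (sup), and with it the upper bound of Theorem 1. ∎

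### 6.5 The regular query of Theorem 2.

Call a skeleton *good* if it is $n$-good for some $n$. By (sup) and Definition 4, $\mathcal T,\mathcal D\models q$ holds exactly when some good skeleton maps homomorphically to $\mathcal D$.

Fix one of the finitely many kernels. By (mon), the tuples $(w_1,\dots,w_p)$ whose skeletons are not good form an upward closed set. By Fact 5, applied to codes, this set has finitely many minimal elements. So a tuple gives a good skeleton exactly when, for each minimal tuple $(s_1,\dots,s_p)$, there is a $j$ with $s_j\not\sqsubseteq w_j$.

This condition describes a finite union of products of regular languages. Observation 11(b) turns it into a regular query.

A fixed regular query is evaluated in NL by guessing the values of its variables and then guessing the walks. Hardness for NL is directed reachability: take a transitive $R$ and the query $\exists x,y\;\mathit{Left}(x)\wedge R(x,y)\wedge\mathit{Right}(y)$. The last claim of Theorem 2 is proved in Section 7.5.

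## 7. The lower bound

### 7.1 The source of hardness.

A *lossy channel system* has finitely many states, an initial state $\iota$, a finite alphabet $\Gamma$, and finitely many transitions. Each transition has a source state and a target state, and either *writes* or *reads* one letter of $\Gamma$.

A configuration is a pair $(p,w)$ of a state and a *content* $w\in\Gamma^*$. Writing appends the letter to the right end of $w$. Reading removes it from the left end, where it must be present. In addition, any letter of $w$ may be lost at any time. A configuration is *reachable* if it can be reached from $(\iota,\varepsilon)$.

**Fact 16.**

*(a) Given a system and a state $p\ne\iota$, deciding whether $(p,\varepsilon)$ is reachable is $\mathbf F_{\omega^\omega}$-hard* [CS08, Sch16].

*(b) It is undecidable whether a given system has finitely many reachable configurations* [May03].

### 7.2 Cyclic words and the theory.

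Fix a system. Its states and transitions will be called *control letters*. The elements of $\Gamma\cup\{\#\}$, where $\#$ is new, will be called *message letters*.

For a control letter $X$, let $\mathrm{rd}(X)=a$ if $X$ is a transition reading $a$, and $\mathrm{rd}(X)=\#$ otherwise. Define $\mathrm{wr}(X)$ in the same way for writing. We say that $X'$ *precedes* $X$ in the following two situations:

- $X$ is a transition and $X'$ is its source;
- $X$ is a state, and $X'$ is either $X$ or a transition with target $X$.

We rewrite *cyclic words*, that is, words up to rotation, using these productions:

- **(P1)** $X\Rightarrow X'\;\mathrm{rd}(X)$, whenever $X'$ precedes $X$;
- **(P2)** $\mathrm{wr}(X)\Rightarrow a\;X$, for every control letter $X$ and message letter $a$;
- **(P3)** $YY\Rightarrow Y$, for every letter $Y$.

The productions will run the system backwards. A configuration is encoded by
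$$W(p,a_1\cdots a_l)=\#\,a_1\,\#\,a_2\cdots\#\,a_l\,\#\,p.$$

A *block* of a cyclic word is a maximal run of control letters or of message letters. The encodings have two blocks. No production decreases the number of blocks. Applying (P1) or (P2) to a letter that is not last in its block increases this number.

Now regard every letter as a binary relation. The theory $\mathcal T$ declares all these relations transitive. For every production $Y\Rightarrow Y'Y''$ of type (P1) or (P2), it also contains the rule
$$Y(x,y)\rightarrow\exists z\;Y'(x,z)\wedge Y''(z,y).$$
Let $\mathcal D_W$ be a directed cycle spelling $W$, and let
$$q=\exists x,y\;\;\#(x,y)\wedge\iota(y,x).$$

**Lemma 17.** *If $W$ has two blocks, then $\mathcal T,\mathcal D_W\models q$ if and only if $W\Rightarrow^*\#\,\iota$.*

*Proof.* The query asks for a closed directed walk labelled $\#\,\iota$. In any model of $\mathcal T$, the set of labels of closed walks is closed under the productions. This gives the "if" direction.

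For the converse, run the chase with the rules as displayed, one application at a time. We claim that the label of each closed walk is derivable from $W^j$ for some $j\ge1$. This holds in $\mathcal D_W$.

If a walk uses a fact just added by transitivity, replace each use with the two premises. If it visits a just-created vertex $z$, it must enter by $Y'(x,z)$ and leave by $Y''(z,y)$, and we replace each such visit with $Y(x,y)$. In both cases we obtain a walk in the previous structure whose label rewrites to the given label. This proves the claim.

So if $q$ is entailed, then $W^j\Rightarrow^*\#\,\iota$ for some $j$. As $W^j$ has $2j$ blocks, we must have $j=1$. ∎

### 7.3 From runs to derivations.

**Lemma 18.** *If $(p,w)$ is reachable, then $W(p,w)\Rightarrow^*\#\,\iota$.*

*Proof.* A letter that is eventually lost can instead be dropped as soon as it is written. So consider a run in which all losses are of this kind. Since $W(\iota,\varepsilon)=\#\,\iota$, it suffices to rewrite the encoding of each configuration of the run to the encoding of the previous one.

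Let $t$ be a transition from $p$ to $p'$, and write $W(p,w)=v\,p$. The word $v$ begins and ends with $\#$. A letter $\#$ produced by (P1) can therefore be merged, cyclically, with the first letter of $v$.

If $t$ writes a letter that is lost, taking $(p,w)$ to $(p',w)$, use
$$v\,p'\Rightarrow^*v\,t\Rightarrow^*v\,p.$$

If $t$ reads $a$, taking $(p,aw)$ to $(p',w)$, use
$$v\,p'\Rightarrow^*v\,t\Rightarrow a\,v\,p\Rightarrow\#\,a\,v\,p.$$

If $t$ writes $a$, taking $(p,w)$ to $(p',wa)$, use the instances $\#\Rightarrow a\,p'$ and $a\Rightarrow\#\,t$ of (P2):
$$v\,a\,\#\,p'\Rightarrow v\,a\,a\,p'p'\Rightarrow^*v\,a\,p'\Rightarrow^*v\,a\,t\Rightarrow v\,\#\,t\,t\Rightarrow^*v\,t\Rightarrow^*v\,p.\qquad∎$$

### 7.4 From derivations to runs.

**Lemma 19.** *If $W(p,w)\Rightarrow^*\#\,\iota$, then $(p,w)$ is reachable.*

*Proof.* Every word of the derivation has two blocks, so (P1) and (P2) are applied only to last letters of blocks. Rotate each word so that it ends with the last letter of its control block, and call this letter the *head*. The *tape* of the word is obtained by replacing every control letter $X$ with $\mathrm{wr}(X)$.

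For a word $u$ of message letters, let $\langle u\rangle$ be obtained by first replacing each maximal run of equal letters with one letter, and then deleting all letters $\#$. Let $u^\circ$ be the suffix of $u$ starting at its first $\#$, or the empty word if $u$ has no $\#$. Both $u\mapsto\langle u\rangle$ and $u\mapsto\langle u^\circ\rangle$ are monotone with respect to $\sqsubseteq$, and neither changes when a letter of $u$ is doubled.

For a word $W$ with tape $u$, define
$$\mathrm{conf}(W)=\begin{cases}(s,\langle u\rangle)&\text{if the head is the state }s,\\(s,\langle u^\circ\rangle)&\text{if the head is a transition with target }s.\end{cases}$$
Then $\mathrm{conf}(W(p,w))=(p,w)$ and $\mathrm{conf}(\#\,\iota)=(\iota,\varepsilon)$. It remains to show that, for each step $W\Rightarrow W'$ of the derivation, the system can get from $\mathrm{conf}(W')$ to $\mathrm{conf}(W)$.

For (P3), the two configurations are equal. For (P2), the head is unchanged and the tape of $W'$ is the tape of $W$ with one letter inserted, so losses suffice.

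For (P1) we have $W=Z\,X$ and $W'=\mathrm{rd}(X)\,Z\,X'$. Let $u$ be the part of the tape coming from $Z$. There are three cases.

- *$X$ is a state.* Both configurations have state $X$. The content for $W'$ is $\langle\#\,u\,\mathrm{wr}(X')\rangle$. The content for $W$ is $\langle u\,\#\rangle=\langle u\rangle$, which is a subword of it.
- *$X$ writes $a$.* Then $\mathrm{conf}(W')=(X',\langle u\rangle)$. The content for $W$ is $\langle(ua)^\circ\rangle\sqsubseteq\langle u\rangle a$. Execute $X$ and lose the surplus letters.
- *$X$ reads $a$.* Put $u'=(u\,\#)^\circ$. The content for $W$ is $\langle u'\rangle$. The content for $W'$ is $\langle a\,u\,\#\rangle$. Since $u'$ begins with $\#$, the latter has $\langle a\,u'\rangle=a\langle u'\rangle$ as a subword. Lose the surplus letters and execute $X$. ∎

### 7.5 End of the proofs of Theorems 1 and 2.

Lemmas 17–19 give
$$(p,w)\text{ is reachable}\quad\Longleftrightarrow\quad\mathcal T,\mathcal D_{W(p,w)}\models q.\tag{†}$$

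For $w=\varepsilon$ the structure is $\{\#(a,b),p(b,a)\}$. The normalization from Section 3 turns our linear rules into inclusion dependencies of arity at most three. Renaming $\#,p,\iota$ as $A,B,C$ and applying Fact 16(a) completes the proof of Theorem 1.

Now suppose that the regular query of Theorem 2 could be computed. Regular queries are expressible in monadic second-order logic, and the cycle $\mathcal D_{W(p,w)}$ is definable in the word $W(p,w)$. By (†) and the Büchi–Elgot–Trakhtenbrot theorem, we could then compute, for each state $p$, a finite automaton for
$$\{w:(p,w)\text{ is reachable}\}.$$
Testing these languages for finiteness would contradict Fact 16(b). This completes the proof of Theorem 2. ∎

## Appendix A. Proof of Theorem 3

A structure falsifies the triangle on $R,S,U$ exactly when it satisfies the *composition rule* $R(x,y)\wedge S(y,z)\rightarrow U(x,z)$, which we abbreviate as $RS\Rightarrow U$. Adding triangles as disjuncts is therefore equivalent to adding composition rules to the linear rules. For the shape $R=S=U$, Theorem 1 gives decidability.

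For the other shapes we reduce from Post's correspondence problem. Rules of the forms $RS\Rightarrow R$ and $RS\Rightarrow S$, which we use first, are also a known source of undecidability in expressive description logics [HS04].

### A.1 The reduction.

An instance consists of morphisms $f,g$ into $\{0,1\}^*$. It is positive if $f(\sigma)=g(\sigma)$ for some nonempty $\sigma$.

Introduce letters $A_{d,i}$ and $B_{d,i}$, where $d\in\{0,1,\dashv\}$ and $i$ is taken modulo 2. Encode a pair of words $(d_1\cdots d_n,\;e_1\cdots e_m)$ by
$$A_{d_n,n}\cdots A_{d_1,1}\;B_{e_1,1}\cdots B_{e_m,m}.$$
The encodings of the pairs $(f(\sigma){\dashv},\,g(\sigma){\dashv})$, for nonempty $\sigma$, form a context-free language. Take a grammar for it with start symbol $\mathit{Start}$, without empty productions or useless symbols.

Translate each production into a linear rule that creates a path parallel to an edge, as in Section 7.2. Add the linear rules $B_{\dashv,i}(x,y)\rightarrow\mathit{End}(x,y)$ and, for all $d,e,i$, the composition rules
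$$A_{d,i}B_{d,i}\Rightarrow B_{d,i},\qquad A_{d,i+1}B_{e,i}\Rightarrow A_{d,i+1}.$$
The structure is $\{\mathit{Left}(a),\mathit{Start}(a,b),\mathit{Right}(b)\}$. The query is $\exists x,y\;\mathit{Left}(x)\wedge\mathit{End}(x,y)\wedge\mathit{Right}(y)$.

By the induction used for Lemma 17, the labels of walks from $a$ to $b$ in the chase are exactly the words derivable from $\mathit{Start}$. Composition steps involve only terminals, so all grammar steps can be done first.

On the encoding of $(u{\dashv},v{\dashv})$ the composition steps are forced. They erase the first $A$-letter, then the first $B$-letter, then the second $A$-letter, and so on, counting from the middle. The $j$-th $A$-letter can be erased only if the $j$-th letters of the two words agree. So a single letter $B_{\dashv,i}$ is reached exactly when $u=v$. Hence the query is entailed exactly when the instance is positive.

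### A.2 One shape at a time.

Each composition rule above has the form $XY\Rightarrow Z$, where $X$ is an $A$-letter, $Y$ is a $B$-letter, and $Z\in\{X,Y\}$. We express it in each of the four shapes, using linear rules and fresh symbols.

- **$R,S,U$ are distinct.** Use $XY\Rightarrow P$ and $P(x,y)\rightarrow Z(x,y)$.
- **$R=U\ne S$, or $S=U\ne R$.** Linear rules can define the inverse $\bar X$ of any relation $X$. The rule $XY\Rightarrow Z$ is equivalent to $\bar Y\bar X\Rightarrow\bar Z$, and one of these two rules has the required shape.
- **$R=S\ne U$.** Use $X(x,y)\rightarrow P(x,y)$, $Y(x,y)\rightarrow P(x,y)$ and $PP\Rightarrow Z$. In effect this also adds the productions $XX\Rightarrow Z$, $YY\Rightarrow Z$ and $YX\Rightarrow Z$. They never apply: in a derivable word, adjacent terminals of the same kind have different parities, and no $A$-letter follows a $B$-letter.

So entailment is undecidable for each of the four shapes. ∎
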